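# An isoperimetric approach to uniform convergence of Ricci flow on surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a closed surface of nonpositive Euler characteristic, we bound the curvature of the Ricci flow in terms of the time and the initial area $4\pi T$ alone. No such bound exists for $t\le T$. For $t>T$ the best bound is comparable to $\frac1{2t}+\frac{T}{(t-T)^2}$, and is asymptotic to it both as $t/T\to1$ and as $t/T\to\infty$.

We deduce that the normalized flow converges exponentially in every $C^k$-norm with constants independent of the initial metric. The exponent, the waiting time and the leading constant in the blow-up at the waiting time are optimal. The time needed for convergence is determined, uniformly in the genus and the conformal class, up to absolute constants.

## 1. Introduction

In [17], Neel and Popescu represent Ricci flow on a closed surface $M$ as a stochastic target problem. Their main result (Theorem 22 there) is that, if $\chi=\chi(M)\le0$, the normalized flow $e^{2p_\tau}h$ converges to the constant curvature metric $h$ exponentially fast in every $C^k$-norm. The constants depend on the initial metric, as they do in the proofs of Hamilton [10], Cao [4] and Bryan [3]. In this paper we remove that dependence and find the size of the worst case.

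The basic result concerns the unnormalized flow. If the initial area is $A=4\pi T$, then for $t>T$ the Gauss curvature satisfies
$$
K\le \frac{C}{t}+\frac{T}{(t-T)^2}\qquad\text{and}\qquad K\le\frac1{2t}+\frac{CT}{(t-T)^2},
\tag{1}
$$
where $C$ is an absolute constant (Theorems 2 and 3). The coefficients $1$ and $\frac12$ are both optimal (Corollary 7).

Now let $h$ have curvature $0$ or $-1$, area $A$ and first positive eigenvalue $\lambda$. Let $D_k(\tau)$ be the supremum of $|\nabla^kp_\tau|$ over $M$ and over *all* initial metrics of area $A$ conformal to $h$. Then $D_0$ is infinite up to an explicit time $\tau_*$, and (Theorem 6)
$$
D_0(\tau)\sim\frac{A}{4\pi(1-\chi)}\cdot\frac1{\tau-\tau_*}\qquad\text{as }\tau\downarrow\tau_* .
$$
Our main result, Theorem 8, covers all $\tau>\tau_*$. It gives in particular
$$
\begin{aligned}
D_k(\tau)&\le C_k\,\lambda^{k/2}e^{-\lambda\tau}&&\text{if }\chi=0\text{ and }\tau\ge C/\lambda,\\
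D_k(\tau)&\le C_k\,e^{-(\lambda+2)(\tau-\tau_h)}&&\text{if }\chi<0\text{ and }\tau\ge\tau_h+2,
\end{aligned}
$$
where $C_k$ depends only on $k$, and
$$
\tau_h=\frac12\log\Big(1+\frac{|\chi|}{\ell}\Big),\qquad \ell=\min\{1,\operatorname{systole}(h)\}.
\tag{2}
$$
The exponents are optimal for every $h$. The time $\tau_h$ is optimal up to an additive absolute constant.

The time $A/4\pi$ is already known as the time that Ricci flow needs to smooth a point mass $A$; see Guedj and Zeriahi [9], Di Nezza and Lu [7], and the recent work [6]. Topping and Yin [20] bound the conformal factor locally for $t\ge(1+\delta)A/4\pi$, with an unspecified constant $C(\delta)$, and show that this threshold is sharp. So neither the threshold nor the existence of some uniform bound in a fixed conformal class originates here. In [21] they prove that the curvature of one particular flow, the contracting cusp, decays like the inverse square of time, with different constants above and below. For solutions depending on one space variable, $|K|\le1/2t$ is an Aronson–Bénilan estimate; see [8]. The exponents above are those of the linearized equation. To our knowledge, the estimates (1), the exact blow-up constants and the uniformity in the genus and the conformal class are new.

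We use two comparison arguments. The first is the isoperimetric comparison of Hamilton [11] and of Andrews and Bryan [1], which Bryan [3] carried over to the universal cover. In those papers the comparison function is fitted to the initial metric. We start instead at time $T$, when an isoperimetric inequality holds for every initial metric, however collapsed. The second argument compares the total curvature of a set with a homogeneous function of its area and perimeter. It is this argument that gives the coefficient $\frac12$. The proofs are analytic and do not use coupling.

One natural question remains open: we do not prove that the two optimal coefficients in (1) can be used together, that is, that $K\le\frac1{2t}+\frac T{(t-T)^2}$ for all $t>T$.

Section 2 collects notation and standard facts, and Section 3 proves the isoperimetric inequality. The two estimates in (1) occupy Sections 4 and 5. Section 6 converts them into a bound for the metric. Section 7 treats the blow-up at $\tau_*$, and Section 8 proves the convergence theorem.

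The restriction to $\chi\le0$ is necessary. The King–Rosenau solution on the sphere (see [1]) is ancient and descends to the projective plane. Once its area is normalized, its curvature is unbounded as $\tau\to-\infty$. Starting it at earlier and earlier times shows that, for $\chi>0$, no curvature bound at any time is independent of the initial metric.

## 2. The setting

### 2.1. Ricci flow

Throughout, $M$ is a closed connected surface with $\chi\le0$, orientable or not. Let $g_0$ be a smooth metric of area $A=4\pi T$. The solution of $\partial_tg=-2Kg$ exists for all $t\ge0$ [10]. Since $\partial_tK=\Delta K+2K^2$ and $\partial_t\,dA=-2K\,dA$, the function $Q=1+2tK$ satisfies
$$
\partial_tQ=\Delta Q+2KQ,\qquad Q>0,\qquad \int_MQ\,dA_{g_t}=4\pi T.
\tag{3}
$$
Positivity follows from the maximum principle. In particular, $K>-1/2t$.

Let $h$ be a metric of constant curvature $r\in\{0,-1\}$ conformal to $g_0$. Whenever $h$ is used we assume, after rescaling $g_0$, that the two have the same area, and we call such a $g_0$ *admissible*. Writing $g_t=u_th$, we have $\partial_tu=\Delta_h\log u-2r$, and so
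$$
\min u_0-2rt\le u_t\le\max u_0-2rt.
\tag{4}
$$

Put $\tau=t$ if $r=0$, and $\tau=\frac12\log(1+2t)$ if $r=-1$. The normalized flow is $\hat g_\tau=g_t/(1-2rt)=e^{2p_\tau}h$. With $\hat K$ its curvature,
$$
\partial_\tau p=r-\hat K=e^{-2p}\Delta_hp+r(1-e^{-2p}).
\tag{5}
$$
The time $t=T$ corresponds to
$$
\tau_*=T\quad(r=0),\qquad\qquad \tau_*=\tfrac12\log(1+|\chi|)\quad(r=-1).
$$
Taking suprema over admissible $g_0$, and derivatives and norms with respect to $h$, set
$$
D_k(\tau)=\sup_{g_0}\max_M|\nabla^kp_\tau|,\qquad \mathcal K(\tau)=\sup_{g_0}\max_M\hat K_\tau .
$$
These functions are nonincreasing, because $\hat g_\tau$ is again admissible.

If $r=0$, then $\lambda$ has an eigenfunction of the form $\varphi(y)=\cos\langle\xi,y\rangle$, and $M$ is covered by a flat torus $M'$ with first eigenvalue at least $\lambda/4$. This is clear for a torus. A flat Klein bottle is the quotient of $\mathbb R^2$ by $y\mapsto(y_1+l_1,-y_2)$ and $y\mapsto(y_1,y_2+l_2)$. It has $\lambda=4\pi^2/\max\{l_1,l_2\}^2$, with eigenfunction $\cos(2\pi y_i/l_i)$ for the larger $l_i$, and we take $M'$ to be its orientation cover.

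Direct substitution shows that, for $r=0$,
$$
u_t=\frac{\sinh\lambda t}{\cosh\lambda t-\varphi},\qquad t>0,
\tag{6}
$$
defines a Ricci flow of admissible metrics. Where $\varphi=1$, it has $u=\coth(\lambda t/2)$ and $K=\lambda/(2\sinh\lambda t)$.

**Convention.** The letters $C$ and $c$ denote positive absolute constants, not necessarily the same at each occurrence. Any other dependence is indicated, as in $C_k$ or $C(h)$.

### 2.2. Variation formulas

For a set $E$ in $M$ or in the universal cover $\tilde M\cong\mathbb R^2$, write $a$ for its area, $L$ for its perimeter, and $\omega=\int_EK\,dA$. Suppose that $E$ is compact with smooth boundary, outer normal $n$ and geodesic curvature $k_g$. Put
$$\kappa=\int_{\partial E}k_g=2\pi\chi(E)-\omega .$$
Moving $\partial E$ a distance $\rho$ along $n$ gives
$$
\partial_\rho a=L,\qquad\partial_\rho L=\kappa,\qquad\partial_\rho^2L=-\int_{\partial E}K,\qquad\partial_\rho^2\omega=\int_{\partial E}(\partial_nK+Kk_g).
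\tag{7}
$$
Keeping $E$ fixed under the flow gives
$$
\partial_ta=-2\omega,\qquad\partial_tL=-\int_{\partial E}K,\qquad\partial_t\omega=\int_E\Delta K=\int_{\partial E}\partial_nK.
\tag{8}
$$
Small geodesic discs centered at a point $o$ satisfy
$$
L^2=4\pi a-K(o)a^2+O(a^3),\qquad\omega=K(o)a+O(a^2).
\tag{9}
$$

We use the standard compactness, lower semicontinuity and smooth approximation theorems for sets of finite perimeter. We also use the regularity theorem on surfaces: a set has smooth boundary if it minimizes perimeter at fixed area, or if it minimizes perimeter plus the integral of a smooth function. See [15, 16].

## 3. An isoperimetric inequality on the universal cover

By (3), once $t>T$ no subset of $M$ has total curvature as large as $2\pi$. This controls discs embedded in $M$. A disc in $\tilde M$ may cover a thin part of $M$ many times, and for such discs we use the deck group instead. For $t\ge T$, put
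$$
I_t(a)=\min\Big\{4\pi\Big(1-\frac Tt\Big),1\Big\}\,a+\frac{a^2}{2t}.
$$

**Lemma 1.** *Let $t\ge T$. Every smooth closed disc $E\subset(\tilde M,g_t)$ satisfies*
$$
L^2\ge2\kappa a-\frac{a^2}{2t}\qquad\text{and}\qquad L^2\ge\min\Big\{\frac{2t}{25},\,I_t(a)\Big\}.
$$

*Proof.* Rescale so that $2t=1$. Then $K\ge-1$ and $\int_M(K+1)\,dA=2\pi T/t$.

Let $W^+_\rho$ and $W^-_\rho$ be the sets of points outside and inside $E$, respectively, within distance $\rho$ of $\partial E$. We use the Fiala–Hartman theorem ([12]; see also [19], Chapter 4). For almost every $\rho$, smaller than the inradius in the interior case, the parallel set at distance $\rho$ is a finite disjoint union of piecewise smooth Jordan curves. Its length $l_\pm(\rho)$ satisfies
$$
\operatorname{area}(W^\pm_\rho)=\int_0^\rho l_\pm,\qquad l_\pm(\rho)\le L+\int_0^\rho\Big(\pm\kappa-\int_{W_s^\pm}K\,dA\Big)ds .
$$
Since $K\ge-1$, Gronwall's lemma gives
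$$
l_\pm(\rho)\le L\cosh\rho\pm\kappa\sinh\rho .
\tag{10}
$$
If $\kappa>L$, integrating the bound for $l_-$ up to its zero gives
$$
a\le\kappa-\sqrt{\kappa^2-L^2}\le L^2/\kappa .
\tag{11}
$$
Hence $L^2\ge2\kappa a-a^2$. If $\kappa\le L$, this inequality follows from $(L-a)^2\ge0$. This proves the first assertion, which is a classical inequality of Alexandrov–Bol type.

For the second, assume that $L\le1/5$. If $E$ projects injectively to $M$, then $\kappa\ge2\pi(1-T/t)+a$. So $L^2\ge4\pi(1-T/t)a+a^2$, as required.

Otherwise $E$ meets one of its translates. The two discs have equal area, so neither lies in the interior of the other, and their boundaries meet. Thus there are a point $o$ and a deck transformation $\gamma\ne1$ with $o,\gamma o\in\partial E$. In particular, $d(o,\gamma o)\le L/2$. The deck group is torsion free, so $\gamma^jo$ leaves every compact set as $|j|\to\infty$.

For almost every $\rho$, one of the exterior parallel curves, $\Gamma$, bounds a closed disc $E'$ containing the closed $\rho$-neighborhood of $E$. Let $i\le0\le j$ be the least and the greatest exponents for which the orbit of $o$ lies in $E'$. Both $\gamma^io$ and $\gamma^{j+1}o$ are within $L/2$ of $\Gamma$. Since $j+1-i>j$,
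$$
d(\gamma^io,\gamma^{j+1}o)=d(o,\gamma^{j+1-i}o)>\rho .
$$
Therefore $l_+(\rho)\ge2\operatorname{diam}\Gamma\ge2(\rho-L)$. Letting $\rho\to1$ in (10), we find
$$
\kappa\sinh1\ge2-\tfrac15(2+\cosh1)>\sinh1 .
$$
So $\kappa>1$, and (11) gives $a\le1/25$. Hence $L^2\ge2a-a^2\ge a+a^2$. ∎

## 4. Curvature estimates just after the waiting time

**Theorem 2.** *For all $t>T$,*
$$K\le\frac{T}{(t-T)^2}+\frac Ct .$$

*Proof.* It suffices to show that, for $t_0\ge T$ and $0<\varepsilon_1\le t_0$,
$$
K\le\frac{t_0}{\varepsilon_1^2}+\frac{10^6}{t_0}\qquad\text{at time }t_0+\varepsilon_1,
\tag{12}
$$
since we may then take $t_0=\max\{T,t/2\}$. Rescale so that $t_0=1$.

*Step 1. The comparison function.* Put $b=10^6\varepsilon_1^2$. For $t=1+\varepsilon$ with $0<\varepsilon\le\varepsilon_1$, let
$$
P=\frac1{2(t+b)},\qquad S=\frac{4\pi\varepsilon}{t+b},\qquad B=\int_1^tS(4\pi-S)\,dt',\qquad\nu=\frac{4\pi-S}B,
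$$
and define
$$
f(a,t)=Pa^2+Sa+B(1-e^{-\nu a}).
$$
The exponential term has the form of the squared isoperimetric profile of a cigar soliton; compare the comparison functions in [3]. Since $4\pi-S=4\pi(1+b)/(t+b)$,
$$
\frac{8\pi^2(1+b)\varepsilon^2}{(t+b)^2}\le B\le\frac{8\pi^2\varepsilon^2}{1+b}.
\tag{13}
$$

We use primes for $\partial_a$ and dots for $\partial_t$. We have
$$\dot P=-2P^2,\qquad \dot S=2P(4\pi-S),\qquad \dot B=\nu SB,\qquad \dot\nu=-\nu(\nu S+2P).$$
With $\zeta=\nu a$, substitution gives
$$
ff''-f'^2+4\pi f'-\dot f=2PB\big[1-e^{-\zeta}(1+\zeta+\tfrac12\zeta^2)\big]>0\qquad(a>0).
$$
By (13) and $t+b\le2(1+b)$, we also have
$$
ff''-f'^2\le2P(Pa^2+Sa+B)-(2Pa+S)^2\le2PB-S^2\le0 .
$$
Fix $\theta\in(0,1)$ and put $F(a,t)=\theta f(\min\{a,\frac1{20}\},t)$. The last two displays imply
$$
\dot F<FF''-F'^2+4\pi F'\qquad\text{for }0<a<\tfrac1{20}.
\tag{14}
$$

*Step 2. Large and small discs.* We have $S\le\min\{4\pi(1-T/t),1\}$. Hence
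$$
I_t(a)-f(a,t)\ge\frac{ba^2}{2t(t+b)}-B\ge\frac{ba^2/8-8\pi^2\varepsilon^2}{1+b}\ge0\qquad\text{if }a\ge\frac{\varepsilon}{30\varepsilon_1}.
$$
Moreover, $I_t$ is increasing and $I_t(\frac1{20})<\frac2{25}$. By Lemma 1, every disc in $\tilde M$ of area at least $\varepsilon/(30\varepsilon_1)$ has $L^2\ge F/\theta$.

Next, $f\le4\pi a+a^2$, while Lemma 1 gives $L^2\ge4\pi a-(2\max K+1)a^2$. So there is $a_1>0$, depending on $\theta$ and on the flow but not on $t$, such that discs of area at most $a_1$ have $L^2\ge F/\sqrt\theta$.

*Step 3. The comparison.* Let $\mathcal R(t)$ be the infimum of $L^2/F(a,t)$ over smooth discs in $\tilde M$. By Step 2, $\mathcal R>1$ for small $\varepsilon$. On compact subintervals of $(1,1+\varepsilon_1]$, the logarithm of $L^2/F$ is Lipschitz in $t$, uniformly over discs. Thus $\mathcal R$ is continuous. Suppose that there is a first time at which $\mathcal R=1$, and work at that time.

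The function $\sqrt F$ is nondecreasing. It is strictly subadditive, because $F/a^2$ is strictly decreasing. If $E\subset\tilde M$ is any compact set with smooth boundary, its outermost boundary curves bound disjoint discs $E_i$ that cover it. Hence
$$
L(E)\ge\sum_iL(E_i)\ge\sum_i\sqrt{F(a(E_i))}\ge\sqrt{F(a(E))},
\tag{15}
$$
and equality forces $E$ to be a disc. By approximation, $L^2\ge F(a)$ for every bounded set of finite perimeter.

Take a minimizing sequence of discs. By Step 2, their areas eventually lie in $[a_1,\frac1{30}]$, and their boundary lengths are bounded. After applying deck transformations, their boundaries lie in a fixed closed topological disc, and then so do the discs themselves. A subsequence converges to a set $E$ with $a\in[a_1,\frac1{30}]$ and $L^2=F(a)$. This set minimizes perimeter among bounded sets of its area, so it is smooth. By (15), it is a disc.

For $G=L^2-F(a,t)$, we have $\partial_\rho G=0$, $\partial_\rho^2G\ge0$ and $\partial_tG\le0$ at $E$. By (7) and (8), these conditions read
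$$
2\kappa=F',\qquad-2L\int_{\partial E}K-FF''\ge0,\qquad-2L\int_{\partial E}K+2\omega F'-\dot F\le0 .
$$
Since $2\omega=4\pi-F'$, they contradict (14).

Thus $\mathcal R>1$ throughout. Letting $\theta\to1$, we obtain $L^2\ge f(a,t)$ for all small discs. Now
$$f=4\pi a-(\tfrac12B\nu^2-P)a^2+O(a^3).$$
So (9) and (13) give
$$
K\le\frac{(4\pi-S)^2}{2B}\le\frac{1+b}{\varepsilon^2}.
$$
For $\varepsilon=\varepsilon_1$, this is (12). ∎

## 5. Curvature estimates at late times

**Theorem 3.** *For all $t>T$,*
$$|K|\le\frac1{2t}+\frac{CT}{(t-T)^2}.$$

For the solution (6) on a thin torus, the curvature is largest along a closed geodesic. This suggests testing with annuli as well as discs, by means of an inequality that is unchanged under finite covers. We therefore work on $M$ itself and consider inequalities of the form $\omega\le L\,\Phi(a/L,t)$.

For a function $\Phi(x,t)$, with primes now denoting $\partial_x$, and for $q\in\mathbb R$, put
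$$
\mathcal D_\Phi(q)=(\Phi-x\Phi')q^2-\Phi''(1-xq)^2 .
$$

**Lemma 4.** *Let $\Phi$ be smooth and bounded on $[0,\infty)\times[t_0,t_1]$, nondecreasing in $x$, and such that $|\partial_t\Phi|$ is at most a constant times $\Phi$. Assume that either*

1. *$\Phi$ is positive and independent of $x$, or*
2. *$\Phi(0,t)=0$ and $\Phi''<0$ everywhere.*

*Assume also that, for $x>0$,*
$$
\partial_t\Phi-2\Phi\Phi'+\mathcal D_\Phi(q)>0\quad\text{whenever}\quad q\le-\Phi\ \text{ or }\ q\ge\Big(\frac tT-1\Big)\Phi+\frac x{2T}.
\tag{16}
$$
*Let $\mathcal R(t)$ be the supremum of $\max\{\omega,0\}/(L\Phi(a/L,t))$ over subsets of $(M,g_t)$ of finite positive perimeter. If $\mathcal R(t_0)<1$, then $\mathcal R<1$ on $[t_0,t_1]$.*

*Proof.* In this proof, $C'$ may depend on the flow and on $\Phi$. Since $\int_MK\le0$, we have $\omega\le C'\min\{a,\operatorname{area}(M)-a\}$. The isoperimetric inequality on $M$ then gives
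$$
\omega\le C'\min\{a,L,L^2\}.
\tag{17}
$$
By (8), $|\partial_t\omega|\le C'\min\{a,L\}$. By concavity, $\min\{a,L\}\le C'L\Phi(a/L,t)$, and the logarithmic time derivative of $L\Phi(a/L,t)$ is uniformly bounded. So $\mathcal R$ is finite and continuous. Suppose that there is a first time at which $\mathcal R=1$, and take a maximizing sequence $E_j$ at that time.

We claim that $a_j/L_j$ stays away from $0$. Otherwise $\omega\le a\max K$ would give $\lim_{x\to0}x\max K/\Phi(x)\ge1$. This is impossible in case 1. In case 2 it means that $\max K\ge\Phi'(0)$. By (9), small geodesic discs about a maximum of $K$ have $\omega/a=\max K+O(x^2)$, where $x=a/L$. On the other hand,
$$\Phi(x)/x=\Phi'(0)+\tfrac12\Phi''(0)x+O(x^2),\qquad \Phi''(0)<0 .$$
These discs would violate $\mathcal R\le1$, which proves the claim.

It follows that $L_j$ is bounded. By (17) it is also bounded away from $0$, and hence so is $\omega_j$. A subsequence converges to a set $E$ with $\omega>0$, and therefore with $L>0$. Since $L\Phi(a/L)$ increases with $L$, lower semicontinuity gives $\omega=L\Phi(a/L)$ for $E$.

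Put $x=a/L$, $\beta=\Phi'(x)$ and $\alpha=\Phi(x)-x\Phi'(x)>0$. By concavity, every set $\bar E$ satisfies
$$
\bar\omega\le\bar L\,\Phi(\bar a/\bar L)\le\alpha\bar L+\beta\bar a,
$$
where the middle term is read as $0$ if $\bar L=0$. Equality holds for $E$. Thus $E$ minimizes $\alpha L+\int_E(\beta-K)$, and so it is smooth. The outer terms above are additive, so equality also holds for each component of $E$. We replace $E$ by one component and redefine $x,\alpha,\beta$ accordingly. The first variation gives $K-\beta=\alpha k_g$ on $\partial E$.

Let $G=\omega-L\Phi(a/L,t)$ and $q=\kappa/L$. By (7) and (8),
$$
\begin{aligned}
0\le\partial_tG&=\int_{\partial E}(\partial_nK+\alpha K)+2\beta\omega-L\,\partial_t\Phi,\\
0\ge\partial_\rho^2G&=\int_{\partial E}(\partial_nK+\alpha K)+\alpha\int_{\partial E}k_g^2-L\Phi''(1-xq)^2 .
\end{aligned}
$$
Subtracting, and using $\int k_g^2\ge Lq^2$, we get
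$$\partial_t\Phi-2\Phi\Phi'+\mathcal D_\Phi(q)\le0 .$$

If $\chi(E)\le0$, then $q\le-\omega/L=-\Phi$. Otherwise $E$ is a disc and $q=2\pi/L-\Phi$. In that case (3) gives $L(x+2t\Phi)=\int_EQ\le4\pi T$, so $q\ge(t/T-1)\Phi+x/(2T)$. Both cases contradict (16). ∎

*Proof of Theorem 3.* Since $K>-1/2t$, only the upper bound is needed. Rescale so that $T=1$.

*Step 1. A first bound.* For $t>2$, every $q$ in (16) satisfies $|q|\ge\Phi$. So $\Phi=(t-2)^{-1/2}$ satisfies (16). By (17), Lemma 4 applies with $t_0$ close to $2$, and it gives $\omega\le L/\sqrt{t-2}$. Together with Theorem 2, this yields
$$
\omega\le CL\min\{x/t,\ t^{-1/2}\}\qquad\text{for }t\ge4,\text{ where }x=a/L .
\tag{18}
$$

*Step 2. The model.* Define $\phi:[0,\infty)\to[0,1)$ by $\phi(\vartheta/\cos\vartheta)=\sin\vartheta$ for $0\le\vartheta<\pi/2$. At $2t=1$, this is the relation between $a/L$ and $\omega/L$ for symmetric strips in the Ricci flow $\frac{2t}{s^2+t^2}(ds^2+dy^2)$, which appears in [22].

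Differentiating the definition twice gives
$$
(1+z\phi)\phi'=1-\phi^2,\qquad-(1+z\phi)^2\phi''=(1-\phi^2)(3\phi+z\phi').
$$
Thus $\phi$ is concave, $0<\phi'\le1$, and $\frac12\min\{1,z\}\le\phi(z)\le z$. The two identities also give
$$
(\phi-z\phi')\phi^2-(1+z\phi)^2\phi''=\phi+z\phi'+2\phi\phi' .
\tag{19}
$$

By (18), there is an absolute $C_1$ such that $\omega\le\frac12L\mu\,\phi(\mu x)$ at any time $t_0\ge4$, where $\mu=\sqrt{C_1/t_0}$. Let $t_0$ be a large absolute constant, and let $\mu(t)$ solve
$$
\dot\mu=-\mu^3(1-\mu^{5/2}),\qquad\mu(t_0)=\sqrt{C_1/t_0}.
$$
Then $\mu$ is decreasing, and we can make it as small as we wish by the choice of $t_0$. With $N=648$, put
$$
\Phi=\Phi_0+\Psi,\qquad\Phi_0=\mu\phi(\mu x),\qquad\Psi=N\mu^4\frac x{1+x}.
$$
The term $\Psi$ is there to handle small discs.

*Step 3. Verification of (16).* Let $z=\mu x$ and $H=\mathcal D_{\Phi_0}(-\Phi_0)$. By (19),
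$$H=\mu^3(\phi+z\phi'+2\phi\phi')\le4\mu^4x .$$
For every $q$,
$$
\mathcal D_\Psi(q)\ge\frac{N\mu^4}{(1+x)^3}\big[(xq)^2+2(1-xq)^2\big]\ge\frac{2N\mu^4}{3(1+x)^3}.
$$
If $x\le2$, then $H$ is at most half of the last expression, and $\mathcal D_{\Phi_0}(q)\ge0$. If $x\ge2$, every $q$ in (16) satisfies $|q|\ge\Phi_0$ and $|1-xq|\ge1+x\Phi_0$, so $\mathcal D_{\Phi_0}(q)\ge H$. In both cases,
$$
\mathcal D_\Phi(q)\ge H+\frac{N\mu^4}{3(1+x)^3}.
$$

Next, $\partial_t\Phi_0-2\Phi_0\Phi_0'\ge-H+\mu^{11/2}\phi(z)$. Provided $N\mu^2\le1$, we also have
$$\partial_t\Psi-2\Psi\Phi'-2\Phi_0\Psi'\ge-(4+4+\tfrac12)N\mu^6 .$$
Adding these three inequalities,
$$
\partial_t\Phi-2\Phi\Phi'+\mathcal D_\Phi(q)\ge\frac{N\mu^4}{3(1+x)^3}+\mu^{11/2}\phi(\mu x)-9N\mu^6 .
$$
For $x\le\mu^{-3/5}$, the first term on the right is at least $\mu^{29/5}$. For $x\ge\mu^{-3/5}$, the second is at least $\frac12\mu^{59/10}$. So (16) holds if $t_0$ is large enough.

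*Step 4. Conclusion.* Lemma 4 and (9) give $K\le\Phi'(0,t)=\mu^2+N\mu^4$ for $t\ge t_0$. Since
$$\frac d{dt}\mu^{-2}=2-2\mu^{5/2}\ge1,$$
we have $\int_{t_0}^\infty\mu^{5/2}\,dt\le C$, and hence $\mu^{-2}\ge2t-C$. Thus $K\le\frac1{2t}+\frac C{t^2}$ for all $t$ beyond an absolute constant. For the remaining $t>1$, the assertion follows from Theorem 2. ∎

## 6. A priori bounds for the conformal factor

We use two standard results. The first is Cheng's estimate [5]: $\lambda\le C(|r|+\operatorname{diam}(h)^{-2})$.

The second is the parabolic mean value inequality, which follows by Moser iteration from the local Sobolev inequality in [18]. Let $\mathbf g_s$, $0\le s\le\frac14$, be conformal metrics on $M$ with $|K|\le\Lambda$ and $|\partial_s\mathbf g|\le\Lambda$. Suppose that unit balls of $\mathbf g_{1/4}$ have area at least $v$. If $\partial_sw=\Delta_{\mathbf g_s}w+bw$ with $|b|\le\Lambda$, then
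$$
\max_M|w_{1/4}|^j\le\frac{C(\Lambda)}v\int_0^{1/4}\!\!\int_M|w|^j\,dA\,ds,\qquad j=1,2.
\tag{20}
$$

**Lemma 5.** *If $r=0$, rescale so that $\lambda=1$, put $v=A$, and let $\tau_1$ be a sufficiently large absolute constant. If $r=-1$, put $v=\ell$ and $\tau_1=\tau_h+1$, with the notation (2). Then, for every admissible $g_0$ and all $\tau\ge\tau_1$,*
$$
|p_\tau|\le C,\qquad|\hat K_\tau|\le C,\qquad\|e^{2p_\tau}-1\|_{L^2(h)}^2\le Cv,
$$
*and unit balls of $\hat g_\tau$ have area at least $cv$.*

*Proof. Case $r=0$.* By Cheng's estimate, the diameter of $h$ is at most $C$, and hence so is $T$. Theorem 3 then gives $|K|\le C$ for $t\ge\tau_1$.

Lift to the torus $M'$ of Section 2.1. In this case all integrals and norms are taken with respect to its area measure, normalized to mass one. The Green function is $\mathcal G(y)=\sum_{\xi\ne0}|\xi|^{-2}e^{i\langle\xi,y\rangle}$, where the frequencies form a $\frac12$-separated lattice. For $n\ge2$, with conjugate exponent $n'$, the Hausdorff–Young inequality gives
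$$\|\mathcal G\|_n\le\Big(\sum_{\xi\neq0}|\xi|^{-2n'}\Big)^{1/n'}\le Cn .$$
Hence $\int e^{c|\mathcal G|}\le C$.

We now use the argument of Brezis and Merle [2], as in [20]. We have
$$
\log u-\int\log u=\mathcal G*(2Ku),\qquad\int\log u\le0,\qquad\int|2K|u\le\frac2t .
$$
The last inequality holds because $\int Ku=0$ and $2K>-1/t$. Apply Jensen's inequality with the probability measure proportional to $|K|u$; if $K\equiv0$ there is nothing to prove. For $t\ge\tau_1$ this gives
$$\int u^2\le\int e^{4|\mathcal G|/t}\le C .$$
Consequently $|\log u-\int\log u|\le\|\mathcal G\|_2\|2Ku\|_2\le C$. Since $\log u$ vanishes somewhere, $|p|\le C$. The $L^2$ bound follows at once, and the bound for balls follows from the Bishop–Gromov inequality for $h$.

*Case $r=-1$.* Let $t\ge2T$ and $g=g_t/2t$. Then $|K_g|\le C$ by Theorem 3, and $g\ge h$ by (4). Every noncontractible loop therefore has $g$-length at least $\ell$. There is no contractible simple closed geodesic, since it would bound a disc with $\omega=2\pi$, contrary to (3). By Klingenberg's lemma, the injectivity radius of $g$ is at least $c\ell$.

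A unit ball of $h$ has area less than $2\pi\le A$. So a minimizing $g$-geodesic of length one issues from every point. Placing at least $c/\ell$ disjoint balls of radius comparable to $\ell$ along it, we see that unit balls of $g$ have area at least $c\ell$. The same holds for $\hat g_\tau=\frac{2t}{1+2t}g$, because $2t\ge1$.

For $t\ge4T$, apply (20) with $j=1$ to $Q$ on the interval $[t/2,t]$, rescaled by $1/2t$. By (3), this gives $Q\le CA/(\ell t)$. Now $\partial_t\log(u/2t)=-Q/t$, and $u/2t\to1$ as $t\to\infty$ by (4). Hence
$$
0\le\log\frac{u_t}{2t}\le\frac{CA}{\ell t}.
$$
For $\tau\ge\tau_1$ we have $t\ge4T$ and $t\ge cA/\ell$. So $|p|\le C$ and $|\hat K|\le C$.

Finally, $e^{2p}-1$ has mean zero and is at least $-e^{-2\tau}$. Its $L^1$-norm is therefore at most $2Ae^{-2\tau}\le4\pi\ell$. Together with $|p|\le C$, this gives the $L^2$ bound. ∎

## 7. The blow-up at the waiting time

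**Theorem 6.** *Fix $h$ and put $c_*=A/(4\pi(1-\chi))$. The functions $D_0$ and $\mathcal K$ are infinite for $\tau\le\tau_*$ and finite for $\tau>\tau_*$. As $\tau\downarrow\tau_*$,*
$$
D_0(\tau)\sim\frac{c_*}{\tau-\tau_*},\qquad\mathcal K(\tau)\sim\frac{c_*}{(\tau-\tau_*)^2}.
$$

*Proof.* At $t=T$ we have $dt/d\tau=1-2rT=1-\chi$. Since $\hat K=(1-2rt)K$, Theorem 2 gives the upper bound for $\mathcal K$. Next, integrate
$$
\partial_tp=-K+\frac r{1-2rt}
\tag{21}
$$
backward from the time given by Lemma 5. Theorem 2 gives $|p|\le T/(t-T)+C(h)$, which is the upper bound for $D_0$.

By monotonicity, only the asymptotic lower bounds remain. As in [20, 21], we begin with a thin cigar. We then pass to a capped cusp, which gives the exact constant.

*Step 1. The initial metric.* Fix $\eta\in(0,1)$ and let $\varepsilon>0$ be small. Take a conformal chart $\{|z|<3\}$, and a constant $c_0>0$ with $h\ge c_0|dz|^2$ on $|z|\le1$. Put
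$$
T'=T-\eta\varepsilon,\qquad\beta=\frac{\eta\varepsilon}{2T},\qquad b=\Big(\frac{2T}{c_0\beta}\Big)^{1/2},\qquad s=b-\log|z| .
$$
Write $g_t=V|dz|^2/|z|^2$. Then $\partial_tV=\Delta\log V$ in the flat coordinates $(s,\arg z)$.

Let $s_1>b$ be large and let $\delta=4T/s_1^2$. For $t\le T'$, consider the cigar solution
$$
V_1=\frac\delta{1+e^{2(s-\sigma)}},\qquad\sigma=s_1+\frac{2(T'-t)}\delta .
$$
The corresponding metric is smooth at $z=0$. At $t=0$, its area in $|z|\le2$ tends to $4\pi T'$ as $s_1\to\infty$, and $4\pi T'+\beta A<A$. So for large $s_1$ there is an admissible $g_0\ge\beta h$ with $V\ge V_1$ on $|z|\le1$.

*Step 2. Up to time $T'$.* By (4), $V\ge2T/b^2$ on $\{s=b\}$ at all times. For large $s_1$ this exceeds $\delta$, and the comparison principle gives $V\ge V_1$ on $|z|\le1$ for $t\le T'$. In particular, $V\ge2T/s_1^2$ on $\{s=s_1\}$ for these times. Comparison with the solution $2t/s^2$ now gives $V\ge2t/s^2$ for $b\le s\le s_1$ and $t\le T'$. Combining the two bounds at $t=T'$, where $\sigma=s_1$, we obtain
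$$
V\ge V_2:=\frac{2T'}{s^2(1+e^{2(s-\sigma)})}\qquad\text{for all }s\ge b .
\tag{22}
$$

*Step 3. After time $T'$.* For $t\ge T'$, define $\sigma$ by
$$\frac1\sigma=\frac1{s_1}+(1+\eta)^2\,\frac{t-T'}{T'} .$$
The inequality $\partial_tV_2\le\partial_s^2\log V_2$ is then equivalent to
$$
s^2-(1+\eta)^2\sigma^2\le2\cosh^2(s-\sigma).
$$
This is trivial if $s\le(1+\eta)\sigma$. Otherwise $s-\sigma\ge\eta s/2$, and the inequality holds for all $s\ge b$ once $b$ is large in terms of $\eta$. That is the case for small $\varepsilon$. Moreover, $V_2\le V$ at $s=b$, and $V_2/V\to0$ as $s\to\infty$, locally uniformly in $t$. Thus (22) holds for all $t\ge T'$.

Take $t=T+\varepsilon$. As $s_1\to\infty$, we have $\sigma\to T'/((1+\eta)^3\varepsilon)$, whereas $b=O(\varepsilon^{-1/2})$. So we may evaluate (22) at $s=\sigma$, which gives
$$\max_Mp\ge\sigma-b-\log\sigma-C(h).$$
Let $s_1\to\infty$, then $\varepsilon\to0$, and then $\eta\to0$. We conclude that $D^+(\tau):=\sup_{g_0}\max_Mp_\tau$ and $D_0(\tau)$ are both asymptotic to $c_*/(\tau-\tau_*)$.

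*Step 4. The curvature.* By (5) and the monotonicity of $\mathcal K$,
$$
D^+(\tau_*+\varepsilon)-D^+(\tau_*+(1+\eta)\varepsilon)\le\eta\varepsilon\big(\mathcal K(\tau_*+\varepsilon)-r\big).
$$
Hence $\liminf_{\varepsilon\to0}\varepsilon^2\mathcal K(\tau_*+\varepsilon)\ge c_*/(1+\eta)$, for every $\eta>0$. ∎

**Corollary 7.** *Let $K^*(T,t)$ be the supremum of $\max K_{g_t}$ over all closed surfaces with $\chi\le0$ and all initial metrics of area $4\pi T$. Then $K^*=\infty$ for $t\le T$. For $t>T$, the ratio of $K^*$ to*
$$\frac1{2t}+\frac T{(t-T)^2}$$
*lies between two positive absolute constants. It tends to $1$ as $t/T\to1$ and as $t/T\to\infty$.*

*Proof.* By scaling, the ratio depends only on $t/T$. Theorems 2 and 3 give the upper bounds. Theorem 6, applied to a torus, gives $K^*=\infty$ for $t\le T$ and the lower bound near $T$. Finally, start (6) at a time $\delta\to0$, on tori of fixed area with $\lambda\to0$. This gives $K^*\ge1/2t$ for all $t$. ∎

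## 8. Uniform $C^k$ convergence on surfaces with $\chi(M)\le0$

We can now prove the main result.

**Theorem 8.** *Let $M$ be a closed connected surface with $\chi\le0$, and let $h$ have constant curvature $r\in\{0,-1\}$ and first positive eigenvalue $\lambda$. The following hold with $C$ absolute and $C_k$ depending only on $k$.*

1. *If $r=0$, then for all $\tau>\tau_*$,*
$$
0\le D_0(\tau)-\frac12\log\coth\frac{\lambda\tau}2\le C\,\frac\tau{\tau-\tau_*}\,e^{-\lambda\tau}.
$$
*Moreover, $D_k(\tau)\le C_k\lambda^{k/2}e^{-\lambda\tau}$ for $\tau\ge C/\lambda$.*

2. *If $r=-1$, then for all $\tau>\tau_*$,*
$$
2(\tau_h-\tau)-\log4\le D_0(\tau)\le2(\tau_h-\tau)_++C\Big(1+\frac1{\tau-\tau_*}\Big)e^{-(\lambda+2)(\tau-\tau_h)_+}.
$$
*Moreover, $D_k(\tau)\le C_ke^{-(\lambda+2)(\tau-\tau_h)}$ for $\tau\ge\tau_h+2$.*

3. *In both cases, every $D_k(\tau)$ is finite for $\tau>\tau_*$, and $D_0(\tau)\ge c(h)e^{-(\lambda-2r)\tau}$ for all $\tau$.*

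*Proof.* If $r=0$, rescale so that $\lambda=1$. Let $v$ and $\tau_1$ be as in Lemma 5, and put $\lambda'=\lambda-2r$. A closed hyperbolic surface has diameter at least $1$, so Cheng's estimate gives $1\le\lambda'\le C$.

*Step 1. Upper bounds for $\tau\ge\tau_1$.* The function $w=e^{2p}-1$ has mean zero and solves $\partial_\tau w=\Delta_h\log(1+w)+2rw$. With norms in $L^2(h)$,
$$
\frac12\frac d{d\tau}\|w\|^2=-\int_M\frac{|\nabla w|^2}{1+w}\,dA_h+2r\|w\|^2\le-\lambda'e^{-2\max|p_\tau|}\|w\|^2 .
\tag{23}
$$
By Lemma 5, $\|w_\tau\|^2\le Cve^{-c(\tau-\tau_1)}$. Equation (5) has the form $\partial_\tau p=\Delta_{\hat g}p+bp$ with $|b|\le C$. So (20), with $j=2$, gives $|p_\tau|\le Ce^{-c(\tau-\tau_1)}$. The factor $v$ cancels here, which is why the constants do not depend on $h$.

It follows that $\int_{\tau_1}^\infty(1-e^{-2\max|p_\tau|})\,d\tau\le C$. Using (23) and (20) a second time, we obtain
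$$
|p_\tau|\le Ce^{-\lambda'(\tau-\tau_1)}\qquad\text{for }\tau\ge\tau_1 .
$$

Now lift (5) to unit balls in the Euclidean or hyperbolic plane. The equation is uniformly parabolic, with absolute constants. The Krylov–Safonov and Schauder estimates [13, 14] bound all derivatives of $p$, and hence of the coefficients $e^{-2p}$ and $b$, for $\tau\ge\tau_1+\frac12$. The linear Schauder estimates then give
$$
|\nabla^kp_\tau|\le C_k\sup_{M\times[\tau-1/2,\tau]}|p|\le C_ke^{-\lambda'(\tau-\tau_1)}\qquad\text{for }\tau\ge\tau_1+1 .
$$
The same interior estimates, together with Theorem 6, show that $D_k(\tau)$ is finite for every $\tau>\tau_*$.

*Step 2. Upper bounds for $\tau_*<\tau\le\tau_1$.* Let $t_1$ correspond to $\tau_1$. Integrating (21) and using Theorem 3,
$$
|p_\tau|\le C+\frac{1+|r|}2\log\frac{t_1}t+\frac{CT}{t-T}.
$$
For $r=0$, this gives the asserted bound, because $\coth(t/2)\ge2/t$. For $r=-1$ we have $2t\ge2T\ge1$, so
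$$
\log\frac{t_1}t\le2(\tau_1-\tau)+\log2,\qquad\frac T{t-T}\le\frac1{e^{2(\tau-\tau_*)}-1}\le\frac1{2(\tau-\tau_*)} .
$$
The asserted bound follows in this case too.

*Step 3. The lower bounds in parts 1 and 2.* For $r=0$, start (6) at time $\delta$ and let $\delta\to0$.

For $r=-1$, we may assume that $\ell<1$, since otherwise $\tau_h=\tau_*$ and the bound is trivial. The square of a shortest closed geodesic determines a cover
$$
Z=(-\tfrac\pi2,\tfrac\pi2)\times\mathbb R/2\ell\mathbb Z,\qquad h=\frac{ds^2+dy^2}{\cos^2s}.
$$
With $m=4\ell/|\chi|$, the metrics
$$U_th=\frac{2t}{s^2+m^2t^2}(ds^2+dy^2)$$
form a Ricci flow on $Z$ of area at most $4\pi\ell/m=A/2$.

Let $0<\delta<\frac14$. Multiply $U_\delta$ by a compactly supported cutoff equal to $1$ on $|s|\le1$, and sum over the fibers of $Z\to M$. Adding a constant, which is at least $\frac12$, we get an admissible $u_0$. Its lift dominates $U_\delta$, because $U_\delta\le2\delta$ for $|s|\ge1$. At all times $u\ge\frac12$, whereas $U\to0$ at the ends of $Z$, locally uniformly in $t$. By comparison, $u_t\ge U_{t+\delta}$.

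Evaluating at $s=0$ and letting $\delta\to0$, we get
$$
e^{2D_0(\tau)}\ge\frac2{m^2t(1+2t)}\ge\frac{\chi^2}{4\ell^2}e^{-4\tau}\ge\frac1{16}e^{4(\tau_h-\tau)} .
$$

*Step 4. The exponent.* Let $\varphi$ be an eigenfunction for $\lambda$ with $\|\varphi\|=1$, and take $w_0=\delta\varphi$ with $\delta>0$ small. The maximum principle gives $|w|\le\delta\max|\varphi|$ for all time. Then (23) gives $\|w_\tau\|\le\delta e^{-2\lambda'\tau/3}$. The coefficient $Y=\int w\varphi\,dA_h$ satisfies
$$
\frac{dY}{d\tau}=-\lambda\int_M\varphi\log(1+w)\,dA_h+2rY\ge-\lambda'Y-C(h)\delta^2e^{-4\lambda'\tau/3}.
$$
Hence $e^{\lambda'\tau}Y\ge\delta-C(h)\delta^2\ge\delta/2$ for small $\delta$. Since $|Y|\le C(h)\max|p_\tau|$ for this solution, part 3 follows. ∎

**Remark.** By the verification theorem of [17], the reachable set at time $\tau$ in the normalized target problem is the graph of $p_\tau$. The a priori bounds for this set in [17] depend on the extreme values of the target $p_0$. Theorems 6 and 8 show that the reachable sets of all admissible targets lie in one bounded slab, $|p|\le D_0(\tau)$, exactly when $\tau>\tau_*$.
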